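\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}^3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the fast/slow dichotomy for CGL]{A short proof of the fast/slow dichotomy for complex Ginzburg-Landau equations on compact three-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cheng, Lyu, Sun and Zheng on the defocusing complex Ginzburg-Landau equation on a closed three-dimensional manifold: global existence and uniqueness in the energy space, decay, and the fast/slow dichotomy with explicit amplitude and phase. The dissipation drives every solution into a small neighborhood of zero in $H^2$, where $\|\Delta_g u\|_{L^2}$ decreases exponentially. A monotonicity argument for a scalar equation then gives the dichotomy. All powers $1<p\le5$ are treated at once, without modified energies, semigroup estimates or fixed point arguments.
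\end{abstract}

\maketitle

\section{Introduction}

The complex Ginzburg-Landau equation (CGL) is a standard model of pattern formation in which diffusion and dispersion act together. It dissipates mass and energy as the semilinear heat equation does, but it has no maximum principle, so pointwise decay has to be obtained from integral estimates.

In what follows, $(\M,g)$ is a smooth, compact, connected three-dimensional Riemannian manifold without boundary. We consider
\begin{equation}\label{CGL}
\left\{
\begin{aligned}
&\partial_tu=z\bigl(\Delta_gu-f(u)\bigr),\\
&u(0)=u_0,
\end{aligned}
\right.
\end{equation}
where $u:\mathbb R_+\times\M\to\mathbb C$, $\Re z>0$, and $f(u)=|u|^{p-1}u$ with $1<p\le5$. The energy is
\[
E(u)=\int_{\M}\Bigl(\frac12|\nabla_gu|^2+\frac1{p+1}|u|^{p+1}\Bigr)\,\dd\mu .
\]

Global solutions of CGL in flat geometries were constructed by compactness methods by Doering-Gibbon-Levermore \cite{DGL} and Ginibre-Velo \cite{GV}, among others. For the real heat equation with Neumann conditions, Ben Arbi \cite{BA} proved that a solution decays either exponentially or like $t^{-1/(p-1)}$. Ghisi-Gobbino-Haraux \cite{GGH} extended this alternative to abstract equations with a self-adjoint linear part. For \eqref{CGL}, the alternative was established recently by Cheng-Lyu-Sun-Zheng \cite{CLSZ}, who also found the phase of the slow solutions. Theirs is the only earlier proof that we know.

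The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 1.1]{CLSZ}. To state it, let $\lambda_1$ be the first positive eigenvalue of $-\Delta_g$, and set
\[
\rho_c(t)=\bigl((p-1)(\Re z)\,t\bigr)^{-\frac1{p-1}},\qquad
\theta_c(t)=-\frac{\Im z}{(p-1)\Re z}\ln t .
\]
The function $\rho_ce^{i\theta_c}$ is a spatially constant solution for $t>0$.

\begin{theorem}[Long time behavior of CGL on $\M$, after \cite{CLSZ}]\label{main}
Let $1<p\le5$ and $u_0\in H^1(\M)$. Then \eqref{CGL} has exactly one solution $u\in C(\mathbb R_+;H^1(\M))$. For all large $t$,
\begin{equation}\label{decay}
\|u(t)\|_{L^2}\lesssim t^{-\frac1{p-1}},\qquad
\|\nabla_gu(t)\|_{L^2}\lesssim t^{-\frac12-\frac1{p-1}},\qquad
\|u(t)\|_{L^\infty}\lesssim t^{-\frac1{p-1}} .
\end{equation}
The first constant is independent of $u_0$, and the other two depend on $u_0$ only through $\|u_0\|_{H^1}$. Write $u(t,x)=m(t)+v(t,x)$, where $m(t)$ is the average of $u(t)$ over $\M$.
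\begin{enumerate}
\item[(i)] \textbf{The mean.} For all $t>0$, $|m(t)|\le\rho_c(t)$.
\item[(ii)] \textbf{The fluctuation.} For all $t\ge0$, $\|v(t)\|_{H^1}\le Ce^{-ct}$, where $c=\frac12\lambda_1\Re z$ and $C$ depends only on $p$, $z$, $\|u_0\|_{H^1}$ and $(\M,g)$.
\item[(iii)] \textbf{The dichotomy.} One and only one of the following holds.

\noindent\emph{(a)} \textbf{Fast case.} There are $C',\gamma>0$ with $\|u(t)\|_{H^1}\le C'e^{-\gamma t}$ for all $t\ge0$.

\noindent\emph{(b)} \textbf{Slow case.} For large $t$ we have $m(t)=\rho(t)e^{i\theta(t)}$ with $C^1$ functions $\rho>0$ and $\theta\in\mathbb R$, and there is $\theta_\infty\in\mathbb R$ such that, as $t\to\infty$,
\begin{equation}\label{slow}
\rho(t)=\rho_c(t)\bigl(1+O(t^{-1})\bigr),\qquad
\theta(t)=\theta_c(t)+\theta_\infty+O(t^{-1}).
\end{equation}
Here $\theta_\infty$ and the implied constants may depend on $u_0$.
\end{enumerate}
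\end{theorem}

\begin{remark}
The statement in \cite{CLSZ} has unspecified constants in (i) and (ii), and $o(1)$ for the phase error. Uniqueness is proved below in the whole class $C(\mathbb R_+;H^1)$, with no auxiliary $L^2_tH^2_x$ assumption. We do not treat the other results of \cite{CLSZ}, on Schr\"odinger equations and on noncompact manifolds.
\end{remark}

\subsection{Methodology}

The proof in \cite{CLSZ} begins with a critical local theory, a blowup criterion and a smoothing theorem. It then establishes algebraic decay of $\|\Delta_gu\|_{L^2}$, separately for $p\in\,]1,3]$, $p\in\,]3,4]$, $p\in\,]4,5[$ and $p=5$, using a modified energy in the last three cases. Exponential decay of $v$ requires two further energy estimates, and the slow profile is obtained by a contraction argument for modulation parameters.

We replace the decay analysis by one observation. The mass of $u$ tends to zero and $\int_0^\infty\|\Delta_gu\|_{L^2}^2\,\dd t$ is finite, so $u$ is small in $H^2\subset L^\infty$ at some time. While $u$ is small in $L^\infty$, the spectral gap dominates the nonlinearity and $\|\Delta_gu\|_{L^2}$ decreases exponentially. This in turn keeps $u$ small in $L^\infty$. Thus $v$ decays exponentially in $H^2$, which gives (ii) and the last two bounds in \eqref{decay} together. The critical exponent plays no role in this step. We make the estimates on Galerkin approximations, where every differentiation is legitimate and the same bounds give existence. Finally, the dichotomy holds because $e^{2\gamma t}|m(t)|^2$, for small $\gamma>0$, is monotone up to a convergent error.

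The ingredients have precedents. From \cite{CLSZ} we keep the mass and energy identities, the sign in \eqref{chain}, the mass decay, and the polar form of the equation for $m$. That paper also differentiates $\|\Delta_gu\|_{L^2}^2$ when $p\le3$, and selects good times from the dissipation for a preliminary bound when $p>4$. Waiting until dissipation makes a strong norm small is Leray's argument for eventual regularity \cite{Le}. Exponential convergence to the spatial mean when the spectral gap dominates the reaction term goes back to Conway-Hoff-Smoller \cite{CHS}; see Hoshino \cite{Ho} for algebraically decaying solutions. The splitting of an $L^{3/2}$ potential in the uniqueness proof is the device of Brezis-Kato \cite{BK}, used for critical heat equations in \cite{BC}. What is new here is the short route through these ideas. No result of \cite{CLSZ} is assumed.

\medskip
\textbf{Layout.} Section \ref{se2} proves existence and uniqueness. Section \ref{se3} proves the decay of the mass and of $\Delta_gu$. Section \ref{se4} treats the equation for the mean and concludes.

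\medskip
\textbf{Notations.} We normalize $\mu$ to have total mass one, which changes each norm by a constant factor and does not affect \eqref{CGL}. We write $a=\Re z$, $b=\Im z$, $\nabla=\nabla_g$, $\Delta=\Delta_g$, and
\[
\|\phi\|_q=\|\phi\|_{L^q},\qquad
\|\phi\|_{H^1}^2=\|\phi\|_2^2+\|\nabla\phi\|_2^2,\qquad
(\phi,\psi)=\int\phi\bar\psi\,\dd\mu,\qquad
\Pi_0\phi=\int\phi\,\dd\mu .
\]
The pairing $(\cdot,\cdot)$ is also used for gradients and for the duality between $H^{-1}$ and $H^1$. Constants may always depend on $p$, $z$ and $(\M,g)$.

\section{Well-posedness theory}\label{se2}

We first list the standard facts that we use; see \cite[Chapters 4 and 5]{Ta}, \cite{He} and \cite[Chapter 1, Theorem 3.1]{LM}.

The space $L^2$ has an orthonormal basis $e_0=1,e_1,\dots$ of smooth eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Expansion in this basis gives
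\begin{equation}\label{poincare}
\lambda_1\|\phi-\Pi_0\phi\|_2^2\le\|\nabla\phi\|_2^2,\qquad
\lambda_1\|\nabla\phi\|_2^2\le\|\Delta\phi\|_2^2,\qquad
\lambda_1\|\Delta\phi\|_2^2\le\|\nabla\Delta\phi\|_2^2 .
\end{equation}
The embedding $H^1\subset L^2$ is compact, $H^1\subset L^6$, $H^2\subset L^\infty$, and $\|\phi\|_2+\|\Delta\phi\|_2$ is an equivalent norm on $H^2$. Hence there are constants $S,K$ such that
\begin{equation}\label{sobolev}
\|\phi\|_6\le S\|\phi\|_{H^1},\qquad
\|\phi-\Pi_0\phi\|_\infty\le K\|\Delta\phi\|_2 .
\end{equation}
For $0<R<\infty$, we also have
\begin{equation}\label{trace}
L^2(0,R;H^2)\cap H^1(0,R;L^2)\subset C([0,R];H^1).
\end{equation}

As a map of $\mathbb R^2$, $f$ is $C^1$, and its differential at $\xi$ is symmetric with eigenvalues $|\xi|^{p-1}$ and $p|\xi|^{p-1}$. Therefore, for $\xi,\zeta\in\mathbb C$ and smooth $\phi$,
\begin{gather}
|f(\xi)-f(\zeta)|\le p\bigl(|\xi|^{p-1}+|\zeta|^{p-1}\bigr)|\xi-\zeta|,\label{lip}\\
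|\nabla f(\phi)|\le p|\phi|^{p-1}|\nabla\phi|,\qquad
\Re\bigl(\nabla f(\phi),\nabla\phi\bigr)\ge0 .\label{chain}
\end{gather}

A \emph{solution} is a function $u\in C(\mathbb R_+;H^1)$ with $u(0)=u_0$ that satisfies the equation in the sense of distributions. Since $p\le5$, $f$ maps $L^6$ continuously into $L^{6/5}\subset H^{-1}$, so every solution belongs to $C^1(\mathbb R_+;H^{-1})$.

\subsection{Galerkin approximation}

Let $P_n$ be the orthogonal projection onto $V_n=\operatorname{span}(e_0,\dots,e_n)$. Consider the ordinary differential equation in $V_n$
\begin{equation}\label{galerkin}
\partial_tu_n=-zG_n,\qquad G_n:=-\Delta u_n+P_nf(u_n),\qquad u_n(0)=P_nu_0 .
\end{equation}
Its vector field is $C^1$. Since $\|P_nu_0\|_{H^1}\le\|u_0\|_{H^1}$ and $p+1\le6$, we have $E(P_nu_0)\le E_0$ for a constant $E_0$ that depends on $u_0$ only through $\|u_0\|_{H^1}$.

\begin{lemma}[Dissipation]\label{dissipation}
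The solution of \eqref{galerkin} exists for all $t\ge0$ and satisfies
\begin{gather}
\frac{\dd}{\dd t}\|u_n\|_2^2=-2a\bigl(\|\nabla u_n\|_2^2+\|u_n\|_{p+1}^{p+1}\bigr),\qquad
\frac{\dd}{\dd t}E(u_n)=-a\|G_n\|_2^2,\label{identities}\\
\|u_n(t)\|_{H^1}^2\le\|u_0\|_2^2+2E_0,\qquad
\int_0^\infty\|\Delta u_n\|_2^2\,\dd t\le\int_0^\infty\|G_n\|_2^2\,\dd t\le\frac{E_0}a .\label{bounds}
\end{gather}
\end{lemma}

\begin{proof}
The two derivatives in \eqref{identities} are $2\Re(\partial_tu_n,u_n)$ and $\Re(\partial_tu_n,G_n)$, and substituting $\partial_tu_n=-zG_n$ gives the stated values. The first identity bounds $u_n$ in $V_n$, so $u_n$ is global. Since $\Delta u_n\in V_n$, \eqref{chain} gives
\[
\|G_n\|_2^2=\|\Delta u_n\|_2^2+2\Re\bigl(\nabla f(u_n),\nabla u_n\bigr)+\|P_nf(u_n)\|_2^2\ge\|\Delta u_n\|_2^2 .
\]
Integrating \eqref{identities} now yields \eqref{bounds}.
\end{proof}

\subsection{Global existence and uniqueness}

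\begin{proposition}[Global solution]\label{gwp}
Problem \eqref{CGL} has exactly one solution $u$. Along a subsequence, $u_n(t)\to u(t)$ in $L^2$ for every $t\ge0$.
\end{proposition}

\begin{proof}
\emph{Existence.} By \eqref{bounds}, $u_n$ is bounded in $L^\infty(\mathbb R_+;H^1)$ and $\partial_tu_n$ is bounded in $L^2(\mathbb R_+;L^2)$. By the Arzel\`a-Ascoli theorem, a subsequence converges to some $u$ in $C([0,R];L^2)$ for every $R$. The limit inherits the bounds \eqref{bounds} and lies in $L^2(0,R;H^2)\cap H^1(0,R;L^2)$. Hence $u\in C(\mathbb R_+;H^1)$ by \eqref{trace}.

Since $\frac32(p-1)\le6$, the functions $|u_n|^{p-1}$ and $|u|^{p-1}$ are bounded in $L^{3/2}$. By \eqref{lip} and H\"older's inequality,
\[
\|f(u_n)-f(u)\|_1\le C\|u_n-u\|_3\le C\|u_n-u\|_2^{1/2}\|u_n-u\|_6^{1/2}\longrightarrow0
\]
uniformly on $[0,R]$. For each $j$ we may therefore let $n\to\infty$ in
\[
(u_n(t),e_j)=(u_0,e_j)-z\int_0^t\bigl(\lambda_ju_n+f(u_n),e_j\bigr)\,\dd s,\qquad n\ge j .
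\]
The $e_j$ span a dense subspace of $H^1$, so $u$ solves \eqref{CGL}.

\emph{Uniqueness.} Let $u,\tilde u$ be two solutions and $w=u-\tilde u$. As $w\in C(\mathbb R_+;H^1)\cap C^1(\mathbb R_+;H^{-1})$, we have $\frac{\dd}{\dd t}\|w\|_2^2=2\Re(\partial_tw,w)$. By \eqref{lip},
\[
\frac12\frac{\dd}{\dd t}\|w\|_2^2+a\|\nabla w\|_2^2\le\int W|w|^2\,\dd\mu,\qquad
W:=p|z|\bigl(|u|^{p-1}+|\tilde u|^{p-1}\bigr)\in C(\mathbb R_+;L^{3/2}).
\]
The continuous functions $t\mapsto\|(W(t)-N)_+\|_{3/2}$ decrease to zero as $N\to\infty$. By Dini's theorem, for given $R$ we can fix $N$ so that this norm is at most $a/S^2$ on $[0,R]$. There,
\[
\int W|w|^2\,\dd\mu\le N\|w\|_2^2+aS^{-2}\|w\|_6^2\le(N+a)\|w\|_2^2+a\|\nabla w\|_2^2 .
\]
Since $w(0)=0$, Gr\"onwall's inequality gives $w=0$ on $[0,R]$.
\end{proof}

\section{Decay estimates}\label{se3}

We prove two bounds for $u_n$, uniformly in $n$. They pass to $u(t)$ by Proposition \ref{gwp} and weak lower semicontinuity.

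\subsection{Decay of the mass}

\begin{lemma}\label{mass}
For all $t>0$, we have $\|u_n(t)\|_2\le\rho_c(t)$ and $\|u(t)\|_2\le\rho_c(t)$.
\end{lemma}

\begin{proof}
Let $M=\|u_n\|_2^2$. By \eqref{identities} and H\"older's inequality, $M'\le-2aM^{\frac{p+1}2}$. If $M(t)>0$, then $M>0$ on $[0,t]$ and $\bigl(M^{-\frac{p-1}2}\bigr)'\ge a(p-1)$ there. Hence $M(t)^{-\frac{p-1}2}\ge a(p-1)t$.
\end{proof}

\subsection{\texorpdfstring{Exponential decay of $\Delta u$}{Exponential decay of the Laplacian}}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $c=a\lambda_1/2$. There are $\eta>0$, independent of $u_0$, and $T>0$, depending on $u_0$ only through $\|u_0\|_{H^1}$, such that $u(t)\in H^2$ and
\[
\|\Delta u(t)\|_2\le\eta\,e^{-c(t-T)}\qquad\text{for all }t\ge T .
\]
\end{proposition}

\begin{proof}
Set $y(t)=\|\Delta u_n(t)\|_2^2$. We pair \eqref{galerkin} with $\Delta^2u_n\in V_n$ and integrate by parts once. Using \eqref{chain} and the bound $\|\nabla u_n\|_2\le\lambda_1^{-1}\|\nabla\Delta u_n\|_2$ from \eqref{poincare}, we get
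\begin{align*}
\tfrac12y'&=-a\|\nabla\Delta u_n\|_2^2+\Re\bigl[z\bigl(\nabla f(u_n),\nabla\Delta u_n\bigr)\bigr]\\
&\le-\bigl(a-p|z|\lambda_1^{-1}\|u_n\|_\infty^{p-1}\bigr)\|\nabla\Delta u_n\|_2^2 .
\end{align*}
Define $\delta>0$ by $p|z|\lambda_1^{-1}\delta^{p-1}=a/2$. Another use of \eqref{poincare} shows that
\begin{equation}\label{small}
\|u_n(t)\|_\infty\le\delta\quad\Longrightarrow\quad y'(t)\le-2c\,y(t).
\end{equation}

Let $\eta=\delta/(2K)$, and choose $T$ so large that
\[
\rho_c(T/2)\le\frac\delta2\qquad\text{and}\qquad\frac{2E_0}{aT}<\eta^2 .
\]
By \eqref{bounds}, the average of $y$ over $[T/2,T]$ is less than $\eta^2$. So $y(s)<\eta^2$ for some $s\in[T/2,T]$, which may depend on $n$. At any time $t\ge s$ with $y(t)\le\eta^2$, Lemma \ref{mass} and \eqref{sobolev} give
\[
\|u_n(t)\|_\infty\le|\Pi_0u_n(t)|+K\|\Delta u_n(t)\|_2\le\rho_c(t)+K\eta\le\delta,
\]
and then $y'(t)\le-2c\,y(t)$ by \eqref{small}. It follows that $y$ never reaches $\eta^2$ after time $s$: at the first such time we would have both $y'\ge0$ and $y'\le-2c\eta^2$. Hence $y'\le-2cy$ on all of $[s,\infty[$, and $y(t)\le\eta^2e^{-2c(t-T)}$ for $t\ge T$.
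\end{proof}

\section{Asymptotic profile}\label{se4}

\subsection{The equation for the mean}

\begin{lemma}[Scalar dichotomy]\label{ode}
Let $m\in C^1([T,\infty[\,;\mathbb C)$ tend to zero as $t\to\infty$ and satisfy
\[
m'=-zf(m)+r,\qquad r(t)=O(e^{-ct}),
\]
for some $c>0$. Set $\gamma=c/(2p)$. Then either $m(t)=O(e^{-\gamma t})$, or $m=\rho e^{i\theta}$ for large $t$, with $C^1$ functions $\rho>0$ and $\theta$ satisfying \eqref{slow}.
\end{lemma}

\begin{proof}
Let $h(t)=e^{2\gamma t}|m(t)|^2$ and $\kappa=c-2\gamma>0$. For large $t$ we have $a|m|^{p-1}\le\gamma$, so
\[
h'=2e^{2\gamma t}\Bigl[\bigl(\gamma-a|m|^{p-1}\bigr)|m|^2+\Re(r\bar m)\Bigr]\ge-Ce^{-\kappa t}.
\]
Thus $h(t)-C\kappa^{-1}e^{-\kappa t}$ is eventually nondecreasing, and $h$ has a limit in $[0,+\infty]$. If the limit is finite, then $m(t)=O(e^{-\gamma t})$.

Otherwise $\rho:=|m|\ge e^{-\gamma t}$ for large $t$. There we can write $m=\rho e^{i\theta}$ with $\rho,\theta$ of class $C^1$, and
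\[
\frac{\rho'}\rho+i\theta'=\frac{m'}m=-z\rho^{p-1}+\frac rm .
\]
Since $\gamma\le p\gamma=c/2$, both $|r|/\rho$ and $|r|/\rho^p$ are $O(e^{-ct/2})$. The real and imaginary parts therefore give
\[
\bigl(\rho^{1-p}\bigr)'=a(p-1)+O(e^{-ct/2}),\qquad
\theta'=-b\rho^{p-1}+O(e^{-ct/2}).
\]
The first equation integrates to $\rho^{1-p}=a(p-1)t+O(1)$, which is the expansion of $\rho$ in \eqref{slow}. Inserting this in the second gives $(\theta-\theta_c)'=O(t^{-2})$, which is integrable at infinity and yields the expansion of $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Existence and uniqueness are Proposition \ref{gwp}. Lemma \ref{mass} gives
\[
|m(t)|\le\|u(t)\|_2\le\rho_c(t),
\]
which proves (i) and the first bound in \eqref{decay}.

By Proposition \ref{key}, \eqref{poincare} and \eqref{sobolev},
\begin{equation}\label{fluct}
\|v(t)\|_{H^1}+\|v(t)\|_\infty\le Ce^{-c(t-T)}\qquad\text{for }t\ge T .
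\end{equation}
Since $\nabla u=\nabla v$ and $\|u\|_\infty\le|m|+\|v\|_\infty$, the other two bounds in \eqref{decay} follow. On $[0,T]$ we have $\|v\|_{H^1}^2\le\|u\|_{H^1}^2\le\|u_0\|_2^2+2E_0$ by \eqref{bounds}. Together with \eqref{fluct}, this proves (ii).

Pairing the equation with the constant function $1$ shows that $m\in C^1$ and
\[
m'=-zf(m)+r,\qquad r=-z\,\Pi_0\bigl(f(u)-f(m)\bigr).
\]
By \eqref{lip} and \eqref{fluct}, $|r|\le2p|z|\,\|u\|_\infty^{p-1}\|v\|_\infty=O(e^{-ct})$ for $t\ge T$. So Lemma \ref{ode} applies. Its first alternative, combined with (ii) and $|m(t)|\le\|u_0\|_2$, gives (a). Its second alternative is (b). The two cases exclude each other, because (b) implies $\|u(t)\|_2\ge\rho(t)\ge\frac12\rho_c(t)$ for large $t$. This proves (iii). \qed

\begin{remark}[Independence of the data]
The time $T$, and hence all three constants in \eqref{decay}, can be chosen independently of $u_0$. Indeed, \eqref{identities} shows that $\frac{\dd}{\dd t}\|u_n\|_2^2\le-4aE(u_n)$ and that $E(u_n)$ is nonincreasing. Integrating over $[1,2]$ gives $4aE(u_n(2))\le\rho_c(1)^2$, so $\int_2^\infty\|\Delta u_n\|_2^2\,\dd t\le\rho_c(1)^2/(4a^2)$. In the proof of Proposition \ref{key} we may thus take $T\ge4$ and replace $E_0$ by $\rho_c(1)^2/(4a)$.
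\end{remark}

\end{document}
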